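\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ee{{\mathbf e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[On fibered Calabi-Yau threefolds]{On the fundamental groups of
Calabi-Yau threefolds fibered in abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of a Calabi-Yau threefold fibered
in abelian surfaces without multiple fibers has order at most $64$.
Equality occurs only for the group $(\ZZ/8\ZZ)^2$, which is realized by
the example of M.~Gross and S.~Popescu. We deduce an explicit bound for
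the finite fundamental groups of all Calabi-Yau threefolds fibered over
a curve.
\end{abstract}

\maketitle

\section{Introduction}
The threefolds of M.~Gross and S.~Popescu \cite{GPo,GPa} are fibered in
$(1,8)$-polarized abelian surfaces, and $(\ZZ/8\ZZ)^2$ acts on them freely.
L.~Borisov and Z.~Hua \cite{BH} found two nonabelian groups of the same
order that also act freely. One would like to know whether other
polarizations can give much larger groups. Free actions on certain complete
intersections were classified in \cite{H,Br}. Fibered Calabi-Yau
threefolds are bounded by \cite{E}, so their finite fundamental groups
have bounded order, but we know of no explicit bound in the literature.

We show that if a Calabi-Yau threefold has an abelian surface fibration
without multiple fibers, then its fundamental group has order at most $64$,
with equality only for $(\ZZ/8\ZZ)^2$ (Theorem \ref{main}). Nothing is
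assumed about the polarization, the Picard number, or the other features
of the singular fibers. For an arbitrary fibration over a curve, a finite
fundamental group has order at most $2304$ (Corollary \ref{cor}).
We do not expect this second bound to be sharp.

The proof compares two counts of vanishing cycles. Topology requires at
least eight of them. On the other hand, the Hodge bundle has degree two,
so a cusp form of weight $k$ allows at most $2k$, unless it vanishes on
the whole family. The reflective forms of V.~Gritsenko \cite{G} have small
weights and known zeros, and they leave only twenty polarization degrees.
We treat these with a lattice argument and some determinants of theta
constants. The last section indicates where the ideas come from and what
remains open.

\section{Monodromy}
A Calabi-Yau threefold is a smooth complex projective threefold $X$ with
trivial canonical class and $b_1(X)=0$. Let $f:X\to\PP^1$ be a morphism
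whose general fiber $A$ is an abelian surface. A fiber is \emph{multiple}
if the multiplicities of its components have a common factor.

Put $M=H_1(A,\ZZ)$ and $V=M\otimes\QQ$. An ample class on $X$ gives a
monodromy invariant symplectic form $\omega$ on $V$. Choose standard loops
around the critical values $s$, with product $1$, and let $T_s$ be their
monodromies. Define
$$
\Lambda_s=M\cap (T_s-1)V,\qquad \Lambda=\sum_s\Lambda_s,\qquad K=M/\Lambda .
$$
The lattice $\Lambda$ is monodromy invariant. Since $b_1(X)=0$, the space
$V$ has no invariants or coinvariants. Thus $K$ is finite, and the Euler
characteristic formula for the local system gives
\begin{equation}\label{eight}
\sum_s\rk(T_s-1)=8+\dim H^1(\PP^1,j_*V)\geq 8.
\end{equation}

\begin{lemma}\label{pi}
If the fiber over $s$ is not multiple, then $\Lambda_s$ maps trivially to
the fundamental group of a neighborhood of that fiber. If there are no
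multiple fibers, then $\pi_1(X)$ is a quotient of $K$.
\end{lemma}

\begin{proof}
Near $s$ there are multisections of coprime degrees, hence there is a
section. Let $x\in V$ satisfy $(T_s-1)x\in M$. Translating our section by
$x$ gives another section over the punctured disc, which extends because
$f$ is proper. The boundary loops of both sections are contractible, and
they differ by $\pm(T_s-1)x$. This proves the first claim. The local
sections also show that $M\to\pi_1(X)$ is onto.
\end{proof}

Our goal is to bound $K$. If some $T_s$ does not have the eigenvalue $1$,
then $K=0$, so we exclude this case. A nontrivial $T_s$ is then either
unipotent, with $T_s-1$ of square zero and of rank one or two, or it
preserves an orthogonal decomposition $V=P_1\oplus P_2$ into planes, is
unipotent on $P_1$, and has no eigenvalue $1$ on $P_2$. In the second case
we call $s$ \emph{additive} if $T_s$ is trivial on $P_1$, and \emph{mixed}
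otherwise. Note that $1\leq\det(1-T_s|P_2)\leq4$. Mixed points and
unipotent points of rank two will be called \emph{deep}.

Scale $\omega$ to be integral and primitive on $\Lambda$, of type $(1,d)$.
Let $\Lambda^*$ be the dual lattice, so that
$\Lambda^*/\Lambda\cong(\ZZ/d\ZZ)^2$, and let $\Gamma={\rm Sp}(\Lambda)$.
A transvection in $\Gamma$ that occurs as a local monodromy has the form
$$
T(x)=x+c\,\omega(\delta,x)\delta,\qquad c=\kappa/e,
$$
where $\delta\in\Lambda$ is primitive, $\omega(\delta,\Lambda)=e\ZZ$, and
$\kappa$ is a positive integer. The divisor $e$ of $d$ determines the
$\Gamma$-orbit of $\QQ\delta$, see \cite{PY}. For a modular form $F$ for
$\Gamma$, let $w_F(T)$ be $\kappa$ times the order of $F$ along the
boundary divisor attached to $\delta$. If $T$ acts on period matrices by
$\tau\mapsto\tau+B$, then $w_F(T)$ is the minimum of ${\rm tr}(\nu B)$ over
the Fourier exponents $\nu$ of $F$.

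We view a modular form of weight $k$ as a function $F(\eta)$ of degree $-k$
in the class $\eta$ of a holomorphic two-form. Let $\eta(t)$ be a local
generator of $f_*\omega_{X/\PP^1}={\mathcal O}(2)$ at $s$. It is
characterized by the fact that $\|\eta\|^2$ is integrable and
$\|\eta/t\|^2$ is not. So $\|\eta\|$ grows as $|t|^{-\alpha_s}$, up to
logarithms, with $0\leq\alpha_s<1$. At unipotent points $\alpha_s=0$. At the
other points $\ee(\alpha_s)=\exp(2\pi i\alpha_s)$ is an eigenvalue of
$T_s|P_2$, so $\frac16\leq\alpha_s\leq\frac56$. By Griffiths positivity,
$\sum\alpha_s\leq2$, with equality only if the period map is constant.
The period map is constant exactly when the monodromy group is finite.

If $F$ does not vanish identically on our family, then $F(\eta)\eta^k$ is
a nonzero section of ${\mathcal O}(2k)$. Hence
\begin{equation}\label{degree}
\sum_{s\in\PP^1}\ord_sF=2k,\qquad \ord_sF=k\alpha_s+\ord'_sF,
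\end{equation}
where $\ord'_sF\geq0$ is the fractional order of $F$ as a function of the
normalized period matrix $\tau(t)$.

The next lemma lets us replace an additive point by several transvections.

\begin{lemma}\label{split}
Let $s$ be additive. Then $T_s$ is a product of at least two transvections
$T_j$ as above, which preserve $M$, and whose vectors $\delta_j$ are
primitive in $\Lambda_s$ and generate it. Moreover,
$\ord_sF\geq\sum_jw_F(T_j)$ for every modular form $F$ for $\Gamma$.
\end{lemma}

\begin{proof}
Write the period matrix as
$\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$
with respect to $P_1\oplus P_2$, using a basis of $\Lambda_s$ in $P_2$.
Then $\tau_2(t)$ defines a family of elliptic curves with lattice
$\Lambda_s$ and additive reduction. The image $C$ of $M$ in
$P_2/\Lambda_s$ is fixed by $T_s$, so it is a group of torsion sections of
order at most four. According as $C$ is $0$, $\ZZ/2$, $(\ZZ/2)^2$, $\ZZ/3$
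or $\ZZ/4$, the minimal Weierstrass model can be written as
\begin{gather*}
y^2=x^3+ax+b,\quad y^2=x(x^2+ax+b),\quad y^2=x(x-a)(x-b),\\
y^2+axy+by=x^3,\quad y^2+axy+aby=x^3+bx^2,
\end{gather*}
with $a(t)$, $b(t)$ holomorphic and vanishing at $0$. In each case the
reduced discriminant in the $(a,b)$-plane is singular at the origin, and
the curves over its other points are nodal. The monodromy of this
two-parameter family fixes $C$. Extended by the identity on $P_1$, it
therefore preserves $M$ and $\Lambda$.

Let $\varpi(\ZZ+\tau_2\ZZ)$ be the period lattice of the invariant
differential. The expressions
$$
u=\varpi z,\qquad \sigma=\tau_1+\tfrac{\pi i}6E_2(\tau_2)z^2
$$
do not depend on the basis of $\Lambda_s$, so they are single-valued in $t$.
By the nilpotent orbit theorem $\tau_1$ has a limit in the upper half-plane,
and $z$ has a limit, which is zero since it is fixed by $T_s$. As
$|\varpi|$ grows like $|t|^{-\alpha_s}$, both $u$ and $\sigma$ extend
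holomorphically to $t=0$, and ${\rm Im}\,\sigma(0)>0$.

Now regard $(a,b,u,\sigma)$ as independent variables near
$(0,0,u(0),\sigma(0))$. Off the discriminant the same formulas define a
period matrix. Indeed, in a reduced basis $\varpi$ is large and
$E_2(\tau_2)$ is bounded, so $z$ and $\tau_1-\sigma$ are small. The function
$\varpi^{-k}F(\tau)$ is single-valued. It vanishes to order at least
$w_F(T)$ along a component of the discriminant with monodromy $T$, and it
extends over $a=b=0$ by Hartogs' theorem. Its restriction to our disc is
$F(\eta(t))$, up to a unit.

Perturb the disc to be transversal to the discriminant, and let $T_j$ be
the monodromies at the points of intersection. There are at least two of
them, and the inequality follows. The vanishing cycles generate
$\Lambda_s$, because a neighborhood of an additive Kodaira fiber is simply
connected, and remains so under deformation by simultaneous resolution.
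\end{proof}

If there are no mixed points, we now have a relation $T_1\cdots T_n=1$
between unipotent elements, and $\Lambda$ is the sum of the lattices
$\Lambda_j=M\cap(T_j-1)V$. If there are no deep points, then all $T_j$ are
transvections, with invariants $\delta_j,\kappa_j,e_j,c_j$, and
\begin{equation}\label{basic}
n\geq8,\qquad \sum_jw_F(T_j)\leq2k
\end{equation}
for every $F$ that does not vanish identically on the family. The second
inequality is strict if $F$ vanishes at some smooth fiber.

Put $K_0=(M\cap\Lambda^*)/\Lambda$ and $r=[K:K_0]$. Write $d_p$ for the
$p$-part of $d$.

\begin{lemma}\label{lattice}
Assume that there are no mixed points.

{\rm(i)} We have $r^2\leq\prod_j|C_j|$, where
$C_j=\Lambda_j/(\Lambda_j\cap(T_j-1)\Lambda^*)$. For a transvection,
$|C_j|$ is the numerator of $c_j$.

{\rm(ii)} If a prime $p$ divides some $e_j$, then the $p$-part of $K_0$ is
cyclic, so its order is at most $d_p$. If in addition $p\nmid\kappa_j$,
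then its order is at most $d_p/p$.
\end{lemma}

\begin{proof}
(i) For $y\in M$ we have $(T_j-1)y\in\Lambda$. So $\omega(\cdot,y)$ defines
a character of $\bigoplus C_j$ with values in $\QQ/\ZZ$, which is trivial
exactly when $y\in\Lambda^*$. We get a group of $r$ characters.

For $x\in M$ put $x_j=T_{j+1}\cdots T_nx$ and $b_j(x)=(T_j-1)x_j$. Then
$\sum b_j(x)=0$, so these characters kill the image of
$b:M\to\bigoplus C_j$. If $b(x)=0$, then
$x_j\in\Lambda^*+\ker(T_j-1)$, so $\omega(\Lambda_j,x_j)\subset\ZZ$ for
all $j$. Since $x_j-x\in\Lambda$, this gives $x\in\Lambda^*$. So the image
of $b$ has at least $r$ elements, and the inequality follows. For a
transvection, $(T_j-1)\Lambda^*=c_j\ZZ\delta_j$.

(ii) The vector $\delta_j/p$ lies in $\Lambda^*$ but not in $M$, which gives
the first claim. A cyclic subgroup $\langle x\rangle$ of order $d_p$ is its
own orthogonal in the $p$-part of $\Lambda^*/\Lambda$. If $x\in M$, then
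$\kappa_j\omega(\delta_j/e_j,x)\in\ZZ$. For $p\nmid\kappa_j$ this would put
$\delta_j/p$ in $M$.
\end{proof}

\section{Inequalities}
Let $S$ be the lattice $D_\ell\subset\ZZ^\ell$, with $2\leq\ell\leq8$, or
the lattice $3A_2$. Let $\Phi_S$ be the additive lift of the Jacobi form
$$
\eta(\tau)^{24-3\ell}\prod_{i=1}^\ell\vartheta(\tau,z_i),\quad
\text{respectively}\quad
\prod_{i=1}^3\frac{\vartheta(\tau,z_i)\vartheta(\tau,z_i')
\vartheta(\tau,z_i+z_i')}{\eta(\tau)}.
$$
In this formula $\eta$ is the Dedekind function and $\vartheta$ is the odd
Jacobi theta function. We use the following result
\cite[Theorem 3.2 and \S4]{G}.

\smallskip
\emph{The function $\Phi_S$ is a modular form of weight $12-\ell$,
respectively $3$, for the stable orthogonal group of $2U\oplus S(-1)$. Its
zero set is a union of hyperplanes orthogonal to rational vectors. For
$S=D_4$ these are the vectors of square $-1$ in $2U\oplus\ZZ^4(-1)$, and the
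zeros are simple.}
\smallskip

By the definition of the lift, the Fourier exponents of $\Phi_S$ are
multiples of triples $(a,l,b)$, with integers $a,b\geq1$, such that
$q^{ab}\zeta^l$ occurs in the Jacobi form. For $D_\ell$ their square
$2ab-l^2$ is thus at least $2-\ell/4$. For $\ell\leq7$ there is only one
zero-dimensional cusp, by Eichler's criterion, and $\Phi_S$ is a cusp form.
For $D_8$ and $3A_2$ we have $2ab=l^2$, and $l$ lies in
$$
\Xi=(\ZZ+\tfrac12)^8,\quad\text{respectively}\quad
\Xi=(A_2^\vee\setminus A_2)^3 .
$$

The group $\Gamma$ acts on the lattice
$\omega^\perp\cong2U\oplus\langle-2d\rangle$ of primitive two-forms, and
trivially on its discriminant group \cite{GH}. So for $v\in S$ with
$v^2=2d$ the form $\Phi_S$ restricts to a modular form $F_v$ for $\Gamma$.
Call $v$ \emph{regular} if none of the above theta factors vanishes
identically on $\CC v$. Then $F_v\neq0$, and it vanishes only at surfaces
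of Picard number at least two.

\begin{lemma}\label{deep}
Let $v\in D_\ell$ with $\ell\leq7$. At a unipotent point of rank two, the
index $\Delta_s=[\Lambda_s:(T_s-1)\Lambda]$ is at least $|K|$, and
$\ord'_sF_v\geq\sqrt{(4-\ell/2)\Delta_s}$. At a mixed point,
$\ord'_sF_v\geq|K|/4$.
\end{lemma}

\begin{proof}
Let $N$ be the logarithm of the unipotent part of $T_s$. Use the tube
coordinates given by a rational Lagrangian plane that contains $NV$. The
period is $N\log t/2\pi i$ plus a bounded term. So $\ord'_s$ is at least the
minimum of $(\nu,N)$ over the exponents $\nu$ of $\Phi_S$.

In the first case $M\cap\ker N=\Lambda_s$, so $[NM:N\Lambda]=|K|$. Since
$NM\subset\Lambda_s$, we get $\Delta_s\geq|K|$. The square of $N$ in the
Lorentzian lattice is $2\det N=2\Delta_s$, and
$(\nu,N)\geq\sqrt{(\nu,\nu)(N,N)}$.

In the second case $T_s-1$ equals $\kappa\,\varphi\otimes\delta$ on $P_1$.
Here $\delta\in\Lambda$ is primitive, $\varphi$ is a primitive linear form
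on $\Lambda$ with kernel $\delta^\perp=(T_s-1)V$, and $\kappa>0$ is rational.
We have $\varphi(M)=|K|^{-1}\ZZ$. If $\chi$ is the characteristic polynomial
of $T_s|P_2$, then
$\chi(T_s)(T_s-1)=\chi(1)\kappa\,\varphi\otimes\delta$ preserves $M$. Hence
$\kappa\geq|K|/4$. Finally, $(\nu,\varphi\otimes\delta)$ is a positive
integer, and $N|P_2$ pairs nonnegatively with $\nu$.
\end{proof}

For the rest of this section we assume that \emph{there are no deep points
and the very general fiber has Picard number one}. Put
$$
{\mathcal D}=\{1,2,\ldots,12,14,15,16,18,20,24,30,36\}.
$$

\begin{lemma}\label{table}
{\rm(i)} The degree $d$ lies in $\mathcal D$. If $9\mid d$, then $3$
divides some $e_j$.

{\rm(ii)} For $d=1,2,3,4,5,6,8,9,12$ the sum $\sum\kappa_j$ is at most
$20$, $16$, $12$, $14$, $10$, $12$, $10$, $10$, $10$ respectively. For all
other $d$ it is at most $8$.

{\rm(iii)} If $d\in\{4,8,12\}$ and all $e_j$ are odd, then
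$\sum\kappa_j\leq8$.
\end{lemma}

\begin{proof}
Let $v$ be regular. By \eqref{basic} we have $8\leq\sum\kappa_j\leq2k$,
provided that $F_v$ vanishes on the boundary divisors of all the $\delta_j$.
This is automatic for $D_\ell$ with $\ell\leq7$.

Consider $D_8$ and $3A_2$. The standard transvection with invariants $e$ and
$\kappa=1$ pairs with the exponent $(a,l,b)$ to give
$ea+(l,v)+(d/e)b$. Since $(l,v)^2\leq l^2v^2=4dab$, this is zero only if
$ea=(d/e)b$ and $l=-(b/e)v$. Put $h=\gcd(e,d/e)$. We conclude that $F_v$
vanishes on this boundary divisor unless $xv\in\Xi$ for some
$x\in\frac1h\ZZ$. For $D_8$ the exception requires that $h$ is even and that
all coordinates of $v$ have the same $2$-adic valuation. For $3A_2$ write
$v=(v_1,v_2,v_3)$ and $q_i=v_i^2/2$. The exception requires
$x^2q_i\in\frac13+\ZZ$, so $3$ must divide $h$ and all the $q_i$.

(i) Regular vectors in $3A_2$ give the decompositions $d=q_1+q_2+q_3$ with
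$q_i$ in
$$
Q=\{a^2+ab+b^2:a,b\geq1\}=\{3,7,12,13,19,21,27,28,31,\ldots\}.
$$
Since $6<8$, it suffices to decompose every $d\notin\mathcal D$ so that not
all $q_i$ are divisible by $3$.

Let $m\geq2$ be prime to $3$. By Liouville's formula, the equation
$m=|x|^2+|y|^2$ has $12\sum_{i\mid m}i$ solutions in Eisenstein integers.
Only $12\sum_{i\mid m}(\frac i3)$ of them have $xy=0$, so there is one with
$xy\neq0$. For $x\neq0$ we have $7|x|^2\in Q$. Indeed, if $|\pi|^2=7$, then
$\pi x$ and $\bar\pi x$ cannot both be integer multiples of units. Thus
$7m\in Q+Q$. Now choose $q\in Q$ with $q\equiv d\pmod 7$ from the list
$$
7,43,37,31,67,19,13\ \text{ if }3\mid d,\qquad
21,57,93,3,39,12,27\ \text{ if }3\nmid d .
$$
Then $m=(d-q)/7$ is prime to $3$, which settles $d\geq107$. Smaller values
are checked directly. One of the summands can be taken to be $7$ or $13$,
except for $25=3+3+19$, $34=3+3+28$, $70=3+19+48$ and $106=3+19+84$.

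The second claim follows from the decompositions $9=3+3+3$, $18=3+3+12$ and
$36=12+12+12$.

(ii) We write exponents for repeated coordinates. In the nine listed cases
take $v$ to be $(1^2)$, $(1^4)$, $(1^6)$, $(2,1^4)$, $(2,1^6)$, $(2^2,1^4)$,
$(2^3,1^4)$, $(3,2,1^5)$, $(3,2^3,1^3)$. In the other cases take the
following vectors in $D_8$.
$$
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
7:&(2^2,1^6)&10:&(2^4,1^4)&11:&(3,2^2,1^5)\\
14:&(3,2^4,1^3)&15:&(3^2,2^2,1^4)&16:&(4,2^3,1^4)\\
18:&(3^2,2^4,1^2)&20:&(4,3,2^3,1^3)&24:&(4,3^2,2^3,1^2)\\
30:&(4^2,3^2,2^2,1^2)&36:&(4^3,3^2,2,1^2)
\end{array}
$$

(iii) Here $h=1$, and we use $(1^8)$, $(3,1^7)$ and $(3^2,1^6)$.
\end{proof}

We need three facts about a polarization $L$ of type $(1,d)$ on an abelian
surface $A$ of Picard number one. For $d\geq5$ it is very ample
\cite[\S10.4]{BL}. For $d\geq10$ it is projectively normal, and the ideal of
$A$ is generated by quadrics \cite[Corollary B]{R}. For $d=30$ its
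basepoint-freeness threshold is at most $1/5$ \cite[Theorem A]{R}. Since
$1/5<1/4$, the last fact implies that the evaluation of $H^0(L^4)$ at the
$4$-torsion points is surjective.

\begin{lemma}\label{theta}
We have $\sum c_j<12$ for $d\geq5$, $\sum c_j<8$ for $d\geq10$, and
$\sum c_j\leq16/3$ for $d=30$.
\end{lemma}

\begin{proof}
Write $\Lambda=\tau\ZZ^2+D\ZZ^2$ with $D={\rm diag}(1,d)$. A basis of
$H^0(L^m)$ is given by
$$
\theta^{(m)}_u(z)=\sum_{x\in\ZZ^2+u}\ee\bigl(\tfrac m2x^t\tau x+mx^tz\bigr),
\qquad u\in(mD)^{-1}\ZZ^2/\ZZ^2.
$$
We will use the matrices of the multiplication map
${\rm Sym}^mH^0(L)\to H^0(L^m)$ and of the evaluation of $H^0(L^4)$ at the
$4$-torsion points. Their entries are theta constants of weight $(m-1)/2$
and $1/2$ respectively. By the theta transformation formula
\cite[\S8.6]{BL}, an element of $\Gamma$ changes each matrix by the factor
of automorphy and by constant row and column operations. So $\Gamma$ acts
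on the span of the maximal minors through a finite group, up to roots of
unity.

Suppose that the map is onto for the very general fiber. Take a general
element of this span, and let $F$ be a suitable power of the product of its
translates. Then \eqref{basic} applies to $F$. To bound $w_F(T)$ from below
it suffices to bound the orders of all maximal minors when
$\delta\in D\ZZ^2$, since every $\Gamma$-orbit contains such a vector. Then
$T$ acts by $\tau\mapsto\tau+c\,\delta\delta^t$.

The coefficient of $\theta_u^{(m)}$ in $\prod_i\theta^{(1)}_{u_i}$ is the sum
of the terms
$$
\ee\Bigl(\tfrac12\sum_i(x_i-u)^t\tau(x_i-u)\Bigr),\qquad
x_i\in\ZZ^2+u_i,\quad\sum x_i=mu .
$$
The numbers $\delta^tx_i$ are integers. If $m\delta^tu\equiv a\pmod m$ with
$0\leq a<m$, then the row $u$ has order at least $c\,a(m-a)/2m$. The residues
$a$ are equidistributed, so the average order is at least $c(m^2-1)/12m$.
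Now \eqref{basic} gives
$$
\sum c_j\leq\frac{12m}{m+1}.
$$
Large $m$ gives the first claim, and $m=2$ gives $\sum c_j\leq8$ for
$d\geq10$. In the latter case the ratios of the maximal minors are not all
constant along the family. Otherwise the quadrics through $A$ would be
constant, and so would $A$. But a constant period map has finite monodromy,
and $\Lambda^2V$ then has no rank one unipotent monodromy to account for; we
dispose of this case separately in Step 1 of Proposition \ref{prop}, and
from now on we apply this claim only to nonconstant families. For these we
may choose the element of the span to vanish at one smooth fiber, with no
translate vanishing identically. This makes the inequality strict.

Up to a factor depending only on the row, the value of $\theta_u^{(4)}$ at
$\tau a+Db$, for $a,b\in\frac14\ZZ^2$, is
$\sum_{y\in\ZZ^2+u+a}\ee(2y^t\tau y+4y^tDb)$. A finite Fourier transform in
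$b$ gives rows in which $4Dy$ lies in a fixed class modulo $4$. The order of
a term is $c(4\delta^ty)^2/8$. So the average order of a row is at least
$\frac c8\cdot\frac{0+1+4+1}4=\frac{3c}{16}$, and the last claim follows.
\end{proof}

As the proof indicates, the strict inequality $\sum c_j<8$ is asserted only
when the period map is nonconstant.

\section{Bound}
Call $X$ \emph{very general} if $H^3(X,\QQ)$ has no nonzero Hodge
substructure of type $(2,1)+(1,2)$. This holds outside countably many proper
analytic subsets of the smooth Kuranishi space of $X$. Indeed, the
derivatives of $H^{3,0}$ span $H^{3,0}\oplus H^{2,1}$, so no nonzero rational
class stays orthogonal to $H^{3,0}$. By \cite[Theorem 1.1]{B}, a fibration on
a smooth projective variety with trivial canonical class and
$H^2({\mathcal O})=0$ extends to all small deformations.

\begin{proposition}\label{prop}
If $X$ is very general and $|K|\geq64$, then $K\cong(\ZZ/8\ZZ)^2$.
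\end{proposition}

\begin{proof}
\emph{Step 1: the monodromy group is infinite.} Otherwise it is a finite
subgroup of ${\rm GL}(H^{1,0})={\rm GL}_2(\CC)$ with no invariant vector. The
average of $\det(1-g)=1-{\rm tr}\,g+\det g$ over the group is $1$ or $2$. So
some $g$ has no eigenvalue $1$, and $|K|\leq\det(1-g|V)\leq16$. In
particular, the period map is nonconstant and $\sum\alpha_s<2$.

\smallskip
\emph{Step 2: the very general fiber has Picard number one.} Let $W$ be the
local system of its rational divisor classes orthogonal to $\omega$, and
suppose that $W\neq0$. It has finite monodromy, and its rank is at most two
by Step 1. Its elements act on $V$ as traceless self-adjoint endomorphisms
with scalar squares, and orthogonal elements anticommute.

Suppose first that $W$ is spanned by one endomorphism with rational
eigenvalues. The monodromy preserves or swaps its eigenplanes $P$ and
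$P^\perp$. A swapping $T_s$ has eigenvalues $1,1,-1,-1$ and
$\alpha_s=\frac12$, so there are zero or two such points. In the second case
pass to the double cover of $\PP^1$ branched at them, where the Hodge bundle
again has degree two. The lattices $M\cap P$ and $M/(M\cap P)$ now define
two nontrivial elliptic surfaces with sections. They have no additive fibers
in common, so the degrees of their Hodge bundles add up to two. Hence both
are rational. The first one is simply connected, so $M\cap P\subset\Lambda$.
Thus $K$ is a quotient of the coinvariants of the second lattice. These are
dual to the torsion of the Mordell-Weil group, which has order at most $9$
for a rational elliptic surface \cite{MP}. This is a contradiction.

In the remaining case no local monodromy has a logarithm of rank one, since
its image would be a rational eigenline for all of $W$. Similarly, an
additive $T_s$ acts nontrivially on $W$, since otherwise $W$ would act by
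scalars on $P_1$ and $P_2$. So we have $a$ deep points and $b$ additive
points, the latter of finite order, and $\alpha_s=\frac12$ at every mixed
point. The Hodge structure $H^1(\PP^1,j_*W)$ is a summand of $H^3(X,\QQ)$ of
type $(2,1)+(1,2)$, hence it is zero. The Euler characteristic formula gives
\begin{equation}\label{four}
\sum_s\rk(T_s-1|W)\leq4 .
\end{equation}
Each additive point contributes at least one to this sum, and it contributes
two unless $T_s$ has order two.

Write $2d=v^2$ with $v\in D_4$. The periods of our family span a rational
subspace of dimension at least three in $2U\oplus\QQ^4(-1)$. Its orthogonal
complement is negative definite, of dimension at most five. The vectors of
square $-1$ of $2U\oplus\ZZ^4(-1)$ in this complement therefore form at most
five orthogonal pairs $\pm\epsilon_i$. Differentiate $\Phi_{D_4}$ once along
each $\epsilon_i$. On our family the result is nonzero, monodromy invariant
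up to sign, and of weight at most $13$. At a deep point the isotropic vector
of the cusp is orthogonal to the $\epsilon_i$, so differentiation creates no
new Fourier exponents. The estimates of Lemma \ref{deep} thus remain valid,
and \eqref{degree} gives
$$
13\Bigl(2-\sum\alpha_s\Bigr)\geq a\sqrt{128}.
$$
This excludes $a\geq3$. If $a=2$, then either there is a mixed point or
$b\geq2$ by \eqref{eight}. So $\sum\alpha_s\geq\frac13$, which is also
excluded. If $a\leq1$, then $b\geq3$, and by \eqref{four} two additive points
have order two. So $\sum\alpha_s\geq\frac76$, which forces $a=0$. But then
$b=4$, all four points have order two, and $\sum\alpha_s=2$, contrary to
Step 1.

\smallskip
\emph{Step 3: there are no deep points.} By the four squares theorem applied
to $2d-2$, there is a regular $v=(1,1,\ldots)\in D_\ell$ with $\ell=2$ for
$d=1$ and $3\leq\ell\leq6$ otherwise. Lemmas \ref{split} and \ref{deep} give
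$\ord_sF_v\geq\rk(T_s-1)$ for all $s$. The sum of these orders is
$24-2\ell\leq20$. By \eqref{eight}, a mixed point would make it at least
$16+5$. A unipotent point of rank two gives
$$
\sqrt{(4-\ell/2)\Delta_s}\leq18-2\ell .
$$
For $\ell\geq3$ this implies $\Delta_s\leq57<|K|$. For $d=1$ we get
$\Delta_s\leq65$ and $\ord_sF_v\geq14$. The other $T_j$ are then six
transvections with $\kappa_j=1$, and Lemma \ref{lattice} gives $|K|^2\leq65$.
This is again a contradiction.

\smallskip
We may now use Lemmas \ref{table} and \ref{theta}. We also need a congruence.
Let $m\in\{3,6\}$ divide $d$. The action on $\Lambda/m\Lambda$ modulo the
radical of $\omega$ gives a homomorphism
$\Gamma\to{\rm SL}_2(\ZZ/m\ZZ)\to\ZZ/m\ZZ$. It sends $T_j$ to $\kappa_j$ if
$e_j=1$, and to $0$ if $m\mid e_j$. If every $e_j$ is of one of these two
kinds, then
\begin{equation}\label{cong}
\sum_{e_j=1}\kappa_j\equiv0\pmod m .
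\end{equation}

\emph{Step 4: $n=8$ and all $\kappa_j$ equal $1$.} Suppose that
$\sum\kappa_j\geq9$, so that $d$ is one of the nine values in
Lemma \ref{table}(ii). By Lemma \ref{lattice},
\begin{equation}\label{r}
r^2\leq\prod|C_j|\leq\prod\kappa_j\leq2^{\sum\kappa_j-8}.
\end{equation}
Equality throughout requires that $n=8$, that all $\kappa_j\leq2$, and that
$e_j$ is odd whenever $\kappa_j=2$.

For $d=1$ we get $|K|=r<64$, because equality is incompatible with
$\sum\kappa_j=20$. For $d=2$ we get $|K|\leq4\cdot16$, with equality only if
all $c_j=2$. Then $M\subset\frac12\Lambda^*$, and these lattices coincide,
since both contain $\Lambda$ with index $64$. This contradicts the
primitivity of $\delta_j$ in $M$. For $d=3$ and $d=5$ we get $|K|\leq36$ and
$|K|\leq50$.

For $d=4,8,9$, Lemma \ref{table} shows that some $e_j>1$. So $|K_0|\leq d$,
and $|K|$ is at most $32$, $16$, $18$ respectively.

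Let $d=6$. If all $e_j=1$, then $\sum c_j=12$ by \eqref{cong}, contrary to
Lemma \ref{theta}. If $3$ divides some $e_j$, then $|K|\leq12\cdot4$. So some
$e_j$ is even, and $|K_0|\leq18$. Then $r=4$, so equality holds in \eqref{r},
and this $j$ has $\kappa_j=1$. Hence $|K_0|\leq9$ and $|K|\leq36$.

Let $d=12$. Some $e_j$ is even by Lemma \ref{table}(iii), so $|K_0|\leq36$.
Then $r=2$, so equality holds in \eqref{r}, and this $j$ has $\kappa_j=1$.
Hence $|K_0|\leq18$ and $|K|\leq36$.

\smallskip
\emph{Step 5.} Now $K=K_0$. Let $d_0$ be the product of the $d_p$ over the
primes that divide no $e_j$. By Lemma \ref{lattice},
$$
|K|\leq d_0^2\prod_{p\mid d/d_0}d_p/p .
$$
For $d\in\mathcal D$ and $d_0\leq7$ the right hand side is at most $50$. If
$d_0=8$, then $d$ is $8$ or $24$, and $K\subset(\ZZ/8\ZZ)^2$, as desired.

It remains to exclude $d_0\geq9$. Lemma \ref{table}(i) excludes $9\mid d_0$.
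If $d_0=d\geq10$, then $\sum c_j=8$, contrary to Lemma \ref{theta}. This
leaves $d=30$ with all $e_j\in\{1,p\}$, where $p=2$ or $p=3$. The lattice
$\Lambda^*\cap p^{-1}\Lambda$ with the form $p\,\omega$ also has type $(1,30)$
and has the same group $\Gamma$, so Lemma \ref{theta} applies to it as well.
Passing to it replaces each $e_j$ by $p/e_j$. We may thus assume that
$e_j=1$ for at least four values of $j$. For $p=3$ there are then at least
six such values, by \eqref{cong}. In both cases $\sum c_j\geq6>16/3$, which
contradicts Lemma \ref{theta}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Calabi-Yau threefold with an abelian surface fibration that has
no multiple fibers. Then $\pi_1(X)$ is abelian of order at most $64$. If the
order is $64$, then $\pi_1(X)\cong(\ZZ/8\ZZ)^2$, and this case occurs.
\end{theorem}

\begin{proof}
A small deformation preserves the fundamental group, the fibration and the
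existence of local sections. So we may assume that $X$ is very general, and
apply Lemma \ref{pi} and Proposition \ref{prop}. For the last claim, take the
quotient of the simply connected threefold $V^1_{8,y}$ by the free action of
its group $(\ZZ/8\ZZ)^2$ of sections \cite{GPo,GPa}. The quotient fibration
has a section.
\end{proof}

\begin{corollary}\label{cor}
Let $X$ be a Calabi-Yau threefold with finite fundamental group that maps
onto a curve. Then $|\pi_1(X)|\leq2304$.
\end{corollary}

\begin{proof}
We may assume that the fibers are connected and that the curve is $\PP^1$.
Let $m_s$ be the multiplicities of the fibers. The quotient $G$ of $\pi_1(X)$
by the image of the fundamental group of a general fiber is the orbifold
fundamental group of $(\PP^1,\{m_s\})$. Let $Y\to X$ be the corresponding
cover. If the general fiber is a K3 surface, then Riemann-Roch shows that
$m_s$ divides its Euler characteristic $\chi({\mathcal O})=2$. So
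$|\pi_1(X)|=|G|\leq4$.

Otherwise the general fiber is abelian. At a multiple fiber $T_s$ has the
eigenvalue $1$, since otherwise the affine monodromy of the torsor would have
a fixed point, which would give a local section. The log canonical threshold
of the fiber is $1-\alpha_s$, and it is at most $1/m_s$. Hence
$\alpha_s\in\{\frac12,\frac23,\frac34,\frac56\}$ and $m_s\leq6$. Moreover,
$\det(1-T_s|P_2)\leq3$ if $m_s\geq3$.

Suppose that $Y$ has no multiple fibers. Then $|\pi_1(Y)|\leq64$, and
$|G|\leq24$ unless the multiplicities are $(2,3,5)$. In that case
$\sum\alpha_s=2$, so Step 1 above gives $|\pi_1(Y)|\leq16$, while $|G|=60$.

If $Y$ has a multiple fiber, then $X$ has either one multiple fiber, or two
of different multiplicities. So $|G|\leq3$, and it suffices to show that
$|\pi_1(Y)|\leq768$. We now use our notation for $Y$. The map $M\to\pi_1(Y)$
is onto, and stays so when we deform $Y$ to be very general. Hence $Y$ has at
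most two multiple fibers, and their multiplicities are coprime. At such a
fiber apply Lemma \ref{pi} to the local \'etale cover of degree $m_s$. It
shows that $M\cap(T_s-1)P_1$ maps trivially to $\pi_1(Y)$. So does
$(T_s-1)M$, because $\pi_1(Y)$ is abelian. The image of $\Lambda_s$ therefore
has order at most $\det(1-T_s|P_2)$. By Proposition \ref{prop},
$|\pi_1(Y)|\leq4\cdot3\cdot|K|\leq768$.
\end{proof}

\section{Comments}
The set $\mathcal D$ is the list of exceptions in Gritsenko's theorem on
paramodular cusp forms of weight three, which was the starting point of
\cite{GPo}. Mere existence of such a form is not enough for us, since it
could vanish on the given family. This is why we use lifts that are also
Borcherds products; the forms $F_v$ were studied from that point of view in
\cite{GPY}. Lemma \ref{lattice}(i) is modeled on the isotropy of torsion
sections of an elliptic surface in the sum of the component groups
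\cite{MP}. Lemma \ref{theta} follows the idea behind the slope inequalities
of \cite{CH}.

The proof also explains why the example of Gross and Popescu is extremal.
The inequality $\sum c_j\leq8$ can be an equality only if all fibers lie on
the same quadrics. For $d=8$ there are just four such quadrics, and they cut
out the threefold $V_{8,y}$ itself. For $d\geq10$ the quadrics cut out a
single fiber, which leaves no room for a pencil.

By Lemma \ref{pi}, the fibrations on the nonabelian quotients of \cite{BH}
must have multiple fibers. Such fibrations are covered by
Corollary \ref{cor}, but we have not determined the sharp bound for them.
Our method says nothing about threefolds that do not map onto a curve.

\end{document}
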